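\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{{\sf CD}}
\newcommand{\ICD}{{\sf ICD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\BE}{{\sf BE}}
\newcommand{\Test}{{\rm Test}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A stable condition for integrable Ricci lower bounds]{A stable curvature-dimension condition\\ for integrable Ricci lower bounds}
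\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Lott--Sturm--Villani theory to Ricci lower bounds whose negative part belongs only to $L^p$, $p>N/2$. The resulting condition is stable under measured Gromov--Hausdorff convergence, with no smallness or non-branching assumption. On compact infinitesimally Hilbertian spaces with a lower bound on the mass of balls, it is equivalent to the Bochner inequality and yields compactness and localization theorems. As an application, the $L^p$ norm of the negative part of the Ricci curvature is lower semicontinuous along any measured Gromov--Hausdorff convergent sequence of closed manifolds. An example shows that the existing condition with a variable lower bound does not contain the limit spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The synthetic theory of constant Ricci lower bounds rests on three facts. The curvature-dimension condition $\CD(K,N)$ passes to measured Gromov--Hausdorff limits \cite{Stu06,LV09}. On infinitesimally Hilbertian spaces it is equivalent to the Bochner inequality \cite{AGS15,EKS15,AMS19}. On essentially non-branching spaces it can be localized to geodesics \cite{Kla17,CM17}.

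Comparison geometry needs less than a constant bound. By \cite{Gal88,PW97,PW01,Aub07}, many estimates survive on a $d$-manifold when the part of the Ricci curvature lying below $K$ is small in $L^p$ for some $p>d/2$, and such manifolds form a precompact class. It is then natural to ask which curvature condition their limits satisfy. There have been two approaches.
\begin{itemize}
\item \emph{Optimal transport.} Ketterer \cite{Ket17} defined $\CD(k,N)$ for \emph{admissible} functions $k$, that is, for $k$ lower semicontinuous and locally bounded below. Entropic versions are equivalent to the Bochner inequality \cite{BHS21,Stu20}, and further stability results for variable or local bounds are in \cite{AH17,ANRV26}. For integral bounds, it is shown in \cite{Ket21} that the limit is $\CD(K,N)$ when the $L^p$ deficit tends to zero. Caputo, Nobili and Rossi \cite{CNR25}, whose work is our starting point, proved localization and integral comparison estimates on essentially non-branching $\CD(k,N)$ spaces.
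\item \emph{Dirichlet forms.} Under a Kato bound, limits of manifolds are bi-Lipschitz to $\RCD$ spaces \cite{CMT24,CMTa}. Braun, Rigoni, Rose and Tewodrose \cite{BRRT26} recently obtained doubling, Poincar\'e inequalities and precompactness for the tamed spaces of \cite{ERST22} that have the bounded interpolation property. They leave the closedness of their class open.
\end{itemize}
Neither the class of \cite{CNR25} nor that of \cite{BRRT26} contains the limit spaces. In Proposition \ref{prop:example} we exhibit, for every $p<\infty$, a limit of tori with arbitrarily small curvature in $L^p$ on which all Wasserstein geodesics between two absolutely continuous measures pass through a singular measure. This space is not essentially non-branching, and it is not $\CD(k,N)$ for any admissible $k$. In this paper we give a transport condition that allows for this behavior, and we establish for it the three facts above.

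\medskip
\noindent\textbf{Setting and main results}. We fix throughout
\[
K\in\R,\qquad N\in[2,\infty),\qquad p\in(N/2,\infty).
\]
Metric measure spaces $(\X,\sfd,\mm)$ are proper, and $\mm$ is a Radon measure of full support. Given $0\le w\in L^p_{loc}(\mm)$, the \emph{integral curvature-dimension condition} $\ICD_p(K,N,w)$ of Definition \ref{def:ICD} expresses that the Ricci curvature is at least $K-w$ and the dimension is at most $N$. It is the usual Jacobian inequality along transport geodesics, with two changes. The distortion coefficients may vanish, provided they do so to sufficiently high order. Moreover, each geodesic $\gamma$ carries its own bound $K-v$, which is compared with $K-w$ only on average. If one can take $v=w\circ\gamma$, we say that the condition holds \emph{pointwise}.

Our first result says that the condition extends the known ones and is stable.

\begin{theorem}\label{thm:stability}
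The following hold.
\begin{itemize}
\item[\rm i)] An essentially non-branching $\CD(k,N)$ space with $k$ admissible satisfies $\ICD_p(K,N,(K-k)^+)$ pointwise. An $\ICD_p(K,N,0)$ space is a $\CD(K,N)$ space.
\item[\rm ii)] Let $(\X_j,\sfd_j,\mm_j)$ be $\ICD_p(K,N_j,w_j)$ spaces converging to $(\X,\sfd,\mm)$ in the pointed measured Gromov--Hausdorff sense. Suppose that $2\le N_j\to N$ and that $w_j^p\mm_j$ converges weakly to a Radon measure $\omega$. Then $\X$ is an $\ICD_p(K,N,w)$ space, where $w^p\mm$ is the absolutely continuous part of $\omega$. In particular $\int w^p\d\mm\le\liminf_j\int w_j^p\d\mm_j$.
\end{itemize}
\end{theorem}

The case $\omega=0$ contains the stability statement of \cite{Ket21}. We stress that the $w_j$ need not be small. In this generality no uniform doubling or Sobolev inequality is available, see \cite{Gal88,Yan92}.

We next consider compact spaces satisfying, for some $c>0$,
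\begin{equation}\label{eq:mass}
\mm(\X)=1,\qquad \mm(B_r(x))\ge c\,r^N\quad\text{for all }x\in\X,\ r\in(0,1].
\end{equation}
This allows collapsing. It holds, with a uniform constant, for the normalized volume of closed manifolds with bounded diameter and small deficit \cite{PW01}, and Proposition \ref{prop:BG} gives the synthetic counterpart. The Bochner inequality $\BE(K-w,N)$ is a weak form of
\[
\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f\ge\tfrac1N(\Delta f)^2+(K-w)|\nabla f|^2,
\]
see Definition \ref{def:BE}. The following is our main result.

\begin{theorem}\label{thm:equivalence}
Let $(\X,\sfd,\mm)$ be compact and infinitesimally Hilbertian, assume \eqref{eq:mass}, and let $0\le w\in L^p(\mm)$. The following are equivalent.
\begin{itemize}
\item[\rm i)] $\X$ satisfies $\ICD_p(K,N,w)$.
\item[\rm ii)] $\X$ satisfies $\ICD_p(K,N,w)$ pointwise.
\item[\rm iii)] $\X$ is doubling, supports a weak $(1,2)$-Poincar\'e inequality, has the Sobolev-to-Lipschitz property and satisfies $\BE(K-w,N)$.
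\item[\rm iv)] There are $N_j\downarrow N$, continuous $w_j\ge0$ converging to $w$ in $L^p(\mm)$, and distances $\sfd_j$ and measures $\mm_j$ on $\X$ with $\sfd_j/\sfd\to1$ and ${\rm d}\mm_j/{\rm d}\mm\to1$ uniformly, such that $(\X,\sfd_j,\mm_j)$ is an infinitesimally Hilbertian, essentially non-branching $\CD(K-w_j,N_j)$ space.
\end{itemize}
\end{theorem}

The equivalence of i) and iii) extends \cite{EKS15,AMS19,Stu20} to lower bounds that may be unbounded below on every open set. Item iv) shows that, in this setting, the new class is exactly the completion of the class studied in \cite{CNR25}. We do not know whether i) implies ii) without infinitesimal Hilbertianity.

\begin{theorem}\label{thm:compactness}
Let $c,\Lambda>0$. The class of compact infinitesimally Hilbertian spaces that satisfy \eqref{eq:mass} and $\ICD_p(K,N,w)$ for some $w$ with $\|w\|_{L^p}\le\Lambda$ is compact in the measured Gromov--Hausdorff topology. Moreover, if $\X_j\to\X$ in this class and the corresponding functions satisfy $w_j\mm_j\rightharpoonup\bar w\mm$, then $\X$ satisfies $\ICD_p(K,N,\bar w)$ pointwise.
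\end{theorem}

In particular, Theorem \ref{thm:equivalence} applies to all limits of closed manifolds with bounded diameter and small deficit. We also obtain a purely smooth statement. For a weighted manifold $M$ of dimension at most $N$, let $k_M$ be the lowest eigenvalue of its $N$-Bakry--\'Emery Ricci tensor. For a constant weight this is the lowest eigenvalue of the Ricci tensor.

\begin{corollary}\label{cor:smooth}
Let $M_j$ and $M$ be closed connected weighted Riemannian manifolds of dimension at most $N$. If $M_j\to M$ in the measured Gromov--Hausdorff sense, then
\[
\int_M\big((K-k_M)^+\big)^p\d\mm\le\liminf_{j\to\infty}\int_{M_j}\big((K-k_{M_j})^+\big)^p\d\mm_j .
\]
\end{corollary}

No other assumption is made on the sequence. The conclusion is false for $p<N/2$, see Remark \ref{rem:sharp}.

\medskip
\noindent\textbf{The method and the localization theorem}. As in \cite{CNR25}, the basic tool is a one-dimensional mean curvature estimate of Petersen--Wei type. We prove it for densities that may vanish in the interior, and we use it as a compactness theorem for distortion coefficients. Stability is then obtained one geodesic at a time.

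The usual derivation of the Bochner inequality integrates the curvature along Wasserstein geodesics between heat flows. Here such integrals may diverge. We linearize instead the optimal transport from $\mm$ to $(1-\eps\Delta f)\mm$. The difference of the two Kantorovich potentials turns out to be a subsolution of a Poisson equation. This bounds all displacements by $C\eps$, and the same differential inequality, divided by $\eps^2$, converges to the Bochner inequality. The use of Hopf--Lax increments as subsolutions is inspired by \cite{ZZ18,MS21}. For the converse we use the time change of \cite{HS22,CMTa,BRRT26} and the change-of-variables formula of \cite{CM21}.

Finally, localization survives the branching. Supersolutions are introduced in Definition \ref{def:super}; they play the role of one-dimensional $\CD$ densities.

\begin{theorem}\label{thm:localization}
Let $\X$ satisfy the equivalent conditions of Theorem \ref{thm:equivalence} and let $f\in C(\X)$ have zero mean. There are a $1$-Lipschitz function $u$, a random geodesic $\gamma$ of length $\theta=u(\gamma_0)-u(\gamma_1)$, and a random probability density $h$ on $(0,1)$ such that $\mm=\E[\gamma_\sharp(h\d t)]$ and, almost surely,
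\[
\int_0^1f(\gamma_t)h(t)\d t=0\qquad\text{and}\qquad h^{\frac1{N-1}}\text{ is a $(\theta,w\circ\gamma)$-supersolution.}
\]
\end{theorem}

In contrast with \cite[Thm.\ 3.6]{CNR25}, the needles are not claimed to be disjoint.

\section{Preliminaries}

We write $a^\pm=\max\{\pm a,0\}$. Geodesics are minimizing, have constant speed and are defined on $[0,1]$. The length of a geodesic $\gamma$ is always denoted by $\theta$. It is convenient to regard dynamical plans as laws of random geodesics. For a random variable $Y\ge0$, we denote by $\E[Y\delta_{\gamma_t}]$ the measure $B\mapsto\E[Y1_B(\gamma_t)]$.

\subsection{Metric measure spaces with integrable Ricci bounds}

\begin{definition}[Distortion pairs]\label{def:super}
Let $\theta\ge0$ and let $v\colon(0,1)\to[0,\infty)$ be Borel. A continuous function $\sigma\colon(0,1)\to[0,\infty)$ is a \emph{$(\theta,v)$-supersolution} if
\begin{itemize}
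\item[(S1)] $\sigma^{\frac{N-1}{2p}}\in W^{1,2p}_{loc}(0,1)$;
\item[(S2)] on the open set $\{\sigma>0\}$, the function $v$ is locally integrable and
\[
(N-1)\sigma''+\theta^2(K-v)\sigma\le0\qquad\text{in the sense of distributions.}
\]
\end{itemize}
A \emph{distortion pair} for $(\theta,v)$ consists of two $(\theta,v)$-supersolutions $\sigma_0,\sigma_1$ with $\liminf_{t\to i}\sigma_i(t)\ge1$ for $i=0,1$. We then set
\[
\tau_0(t)=(1-t)^{\frac1N}\sigma_0(t)^{1-\frac1N},\qquad\tau_1(t)=t^{\frac1N}\sigma_1(t)^{1-\frac1N}.
\]
\end{definition}

Where $\sigma$ is positive, (S1) follows from (S2). Its role is to constrain the zeros of $\sigma$.

\begin{definition}[$\ICD$ space]\label{def:ICD}
Let $0\le w\in L^p_{loc}(\mm)$. The space $(\X,\sfd,\mm)$ satisfies $\ICD_p(K,N,w)$ if the following holds for all boundedly supported probability measures $\mu_i=\rho_i\mm$, $i=0,1$. There are a random geodesic $\gamma$, whose law is a $W_2$-optimal dynamical plan from $\mu_0$ to $\mu_1$, a jointly measurable process $(v_t)_{t\in(0,1)}$, and a random distortion pair $(\sigma_0,\sigma_1)$ for $(\theta,v)$, such that
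\[
J_t\coloneqq\Big(\tau_0(t)\rho_0(\gamma_0)^{-\frac1N}+\tau_1(t)\rho_1(\gamma_1)^{-\frac1N}\Big)^N
\]
satisfies
\begin{align}
\E[J_t\,\delta_{\gamma_t}]&\le\mm&&\text{for every }t\in(0,1),\label{eq:J}\\
\E[v_t^pJ_t\,\delta_{\gamma_t}]&\le w^p\mm&&\text{for a.e.\ }t\in(0,1).\label{eq:vJ}
\end{align}
We call $(\gamma,v,\sigma_0,\sigma_1)$ an \emph{interpolation}. The condition holds \emph{pointwise} if one can always take $v_t=w(\gamma_t)$.
\end{definition}

By \eqref{eq:J}, $J_t$ vanishes almost surely when $\gamma_t$ lies in a given $\mm$-null set. Hence the pointwise condition does not depend on the Borel representative of $w$. H\"older's inequality, applied on subsets of $\{a\le w<a+\delta\}$, shows that every interpolation satisfies
\begin{equation}\label{eq:first}
\E[v_tJ_t\,\delta_{\gamma_t}]\le\bar w\,\mm\qquad\text{for a.e.\ }t\in(0,1)
\end{equation}
with $\bar w=w$. By properness, an $\ICD$ space is geodesic.

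\begin{proof}[Proof of Theorem \ref{thm:stability} {\rm i)}]
Let $w=(K-k)^+$, which is locally bounded. By monotonicity of the distortion coefficients \cite{Ket17}, $\X$ is $\CD(K-w,N)$. By \cite[Prop.\ 2.8]{CNR25}, the densities $\rho_t$ along the optimal plan satisfy $1/\rho_t(\gamma_t)\ge J_t$ almost surely. Here $\sigma_0,\sigma_1$ are the positive solutions of $(N-1)\sigma''+\theta^2(K-w\circ\gamma)\sigma=0$ on $(0,1)$ with boundary values $(1,0)$ and $(0,1)$. This gives \eqref{eq:J}, and hence \eqref{eq:vJ} for $v=w\circ\gamma$.

Suppose now that $\X$ is $\ICD_p(K,N,0)$. Almost surely $v=0$ a.e.\ on $\{\sigma_i>0\}$. If a component of this set had an endpoint $\alpha\in(0,1)$, Sturm's comparison would give $\sigma_i(t)\ge c|t-\alpha|$ on one side of $\alpha$. On the other hand, (S1) gives $\sigma_i(t)^{N-1}\le C|t-\alpha|^{2p-1}$. This is impossible since $N<2p$. Thus $\sigma_i>0$ on $(0,1)$, and comparison yields $\tau_0(t)\ge\tau_{K,N}^{(1-t)}(\theta)$ and $\tau_1(t)\ge\tau_{K,N}^{(t)}(\theta)$. As $J_t>0$, the law of $\gamma_t$ is of the form $\rho_t\mm$, and $\E[J_t\mid\gamma_t]\le1/\rho_t(\gamma_t)$. Jensen's inequality gives $\int\rho_t^{1-1/N'}\d\mm\ge\E[J_t^{1/N'}]$ for $N'\ge N$. For $N'=N$ this is the $\CD(K,N)$ inequality. For $N'>N$ use also H\"older's inequality and the bound $\tau^{(t)}_{K,N'}(\theta)^{N'}\le t^{N'-N}\tau^{(t)}_{K,N}(\theta)^N$ from \cite{Stu06}.
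\end{proof}

\subsection{Sobolev calculus and the Bochner inequality}
We refer to \cite{AGS14,Gig15} for the space $W^{1,2}$ and the minimal weak upper gradient $|\nabla f|$. The space $\X$ is \emph{infinitesimally Hilbertian} if $W^{1,2}$ is a Hilbert space. In that case $\nabla f\cdot\nabla g$ is defined by polarization, and $\Delta$ is the associated Laplacian. The \emph{Sobolev-to-Lipschitz property} means that every $f\in W^{1,2}$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative.

Suppose that $\X$ is compact, doubling, and supports a weak $(1,2)$-Poincar\'e inequality. Then, by \cite{Che99}, Lipschitz functions are dense in $W^{1,2}$ and satisfy
\begin{equation}\label{eq:cheeger}
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)}\qquad\text{for $\mm$-a.e.\ }x .
\end{equation}
If also \eqref{eq:mass} holds, then by \cite{HK00} we have, for every $\nu>N$,
\begin{equation}\label{eq:sobolev}
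\Big\|f-\int f\d\mm\Big\|_{L^{2\nu/(\nu-2)}}\le C_\nu\|\nabla f\|_{L^2}.
\end{equation}

\begin{definition}\label{def:BE}
Let $\X$ be compact and infinitesimally Hilbertian, and set $\Test=\{f\in D(\Delta):\Delta f\in W^{1,2}\cap L^\infty\}$. Given $k\in L^1(\mm)$, we say that $\BE(k,N)$ holds if every $f\in\Test$ satisfies $|\nabla f|^2\in W^{1,2}\cap L^\infty$ and
\begin{equation}\label{eq:BE}
-\frac12\int\nabla|\nabla f|^2\cdot\nabla\varphi\d\mm\ge\int\varphi\Big(\nabla f\cdot\nabla\Delta f+\frac{(\Delta f)^2}N+k|\nabla f|^2\Big)\d\mm
\end{equation}
for all $0\le\varphi\in W^{1,2}\cap L^\infty$.
\end{definition}

This is the inequality of \cite{Stu20,ERST22}, with the regularity of $|\nabla f|^2$ made part of the statement. By density, it suffices to check \eqref{eq:BE} for Lipschitz $\varphi$.

\section{One-dimensional comparison estimates}

Given a $(\theta,v)$-supersolution $\sigma$, we set
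\[
h=\sigma^{N-1},\quad A(t)=t\,h(t),\quad\kappa=\theta^2(v+K^-),\quad G(t)=\int_0^t\kappa^pA\d s,\quad F(t)=\Big(\frac{A(t)}{t^N}\Big)^{\frac1{2p-1}}.
\]
On $\{h>0\}$ we put $H=h'/h$ and $\psi=(H-\frac{N-1}t)^+$. Elsewhere we put $H=\psi=0$. The differential inequality in the next proof is that of \cite{PW97,Aub07}, see also \cite[Sec.\ 4]{CNR25}. What we add is the weight $t$ and the treatment of zeros and endpoints.

\begin{proposition}\label{prop:1D}
There is $C=C(N,p)$, locally bounded for $N\in[2,2p)$, such that every $(\theta,v)$-supersolution satisfies, for a.e.\ $t\in(0,1)$,
\begin{equation}\label{eq:PW}
\psi(t)^{2p-1}A(t)+\int_0^t\psi^{2p}A\d s\le C\,G(t),\qquad F'(t)\le C\Big(\frac{G(t)}{t^N}\Big)^{\frac1{2p-1}}.
\end{equation}
In particular, if $\liminf_{t\to1}\sigma(t)\ge1$, then
\begin{equation}\label{eq:F}
F(t)\ge1-C\int_t^1\Big(\frac{G(s)}{s^N}\Big)^{\frac1{2p-1}}\d s\qquad\text{for all }t\in(0,1).
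\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$. For $t>\eps$ write $s=t-\eps$, and define $\psi_\eps=(H-\frac{N-1}s)^+$ and $A_\eps=sh$. Let $(\alpha,\beta)$ be a component of $\{h>0\}\cap(\eps,1)$. By (S2), $H$ has locally bounded variation there and $H'\le\kappa-H^2/(N-1)$ as measures. In particular the singular part of $H'$ is nonpositive. The chain rule gives
\[
(\psi_\eps^{2p-1}A_\eps)'\le\Big((2p-1)\kappa\psi_\eps^{2p-2}-\frac{2p-N}{N-1}\psi_\eps^{2p}-\frac{4p-2-N}{s}\psi_\eps^{2p-1}\Big)A_\eps .
\]
Since $2p>N\ge2$, we can drop the last term. Young's inequality then yields
\begin{equation}\label{eq:ODI}
(\psi_\eps^{2p-1}A_\eps)'+c\,\psi_\eps^{2p}A_\eps\le C\kappa^pA .
\end{equation}

We claim that the essential lower limit of $\psi_\eps^{2p-1}A_\eps$ at $\alpha$ is zero. If $h(\alpha)>0$, then $\alpha=\eps$ and $H$ is bounded near $\alpha$, so $\psi_\eps$ vanishes there. If $h(\alpha)=0$, then $H^+$ is not integrable on the right of $\alpha$, while $(H^+)^{2p}h$ is integrable by (S1). Hence $(H^+)^{2p-1}h$ cannot be essentially bounded away from zero near $\alpha$. This proves the claim.

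We integrate \eqref{eq:ODI} from $\alpha$, sum over the components, and let $\eps\downarrow0$ with Fatou's lemma. This gives the first estimate. By (S1), $F$ is locally absolutely continuous, and $F'\le\psi F=(\psi^{2p-1}A/t^N)^{1/(2p-1)}$ almost everywhere. The other estimates follow.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $2\le N_j\to N$ and $\theta_j\to\theta$. Let $\sigma_j$ be $(\theta_j,v_j)$-supersolutions for the dimension $N_j$, with
\[
\sup_j\int_0^1(1+v_j^p)\,t\,\sigma_j^{N_j-1}\d t<\infty .
\]
Then, along a subsequence, $\sigma_j\to\sigma$ locally uniformly and $v_j\rightharpoonup\tilde v$ in $L^p_{loc}(\{\sigma>0\})$. For any such limits, $\sigma$ is a $(\theta,\tilde v)$-supersolution. If $\liminf_{t\to1}\sigma_j(t)\ge1$ for all $j$, the same holds for $\sigma$.
\end{lemma}

\begin{proof}
The numbers $G_j(1)$ are bounded. We apply \eqref{eq:PW} to $\sigma_j$ and to $\sigma_j(1-\cdot)$ and obtain $\int_\delta^{1-\delta}|H_j|^{2p}h_j\d t\le C_\delta$ for every $\delta>0$. Thus $h_j^{1/2p}$ is bounded in $W^{1,2p}_{loc}(0,1)$. This gives the convergence of $\sigma_j$ and (S1) for the limit. On compact subsets of $\{\sigma>0\}$ the functions $v_j$ are bounded in $L^p$, and (S2) passes to weak limits. Finally, \eqref{eq:F} gives $F_j(t)\ge1-C(1-t)$ for $t\ge1/2$, uniformly in $j$.
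\end{proof}

The error in \eqref{eq:F} is sublinear in the curvature. For the Bochner inequality we need a linear error with the sharp constant. Fix $\beta\in(0,1)$ with $\beta>N+1-2p$, and let $\mathcal G(t,s)=\min\{t(1-s),s(1-t)\}$.

\begin{lemma}\label{lem:short}
For every $\eta\in(0,\frac12)$ there are $c_\eta,C_\eta>0$ such that the following holds. Let $(\sigma_0,\sigma_1)$ be a distortion pair for $(\theta,v)$, let $u_0,u_1\in[1-c_\eta,1+c_\eta]$, and set $u=\tau_0u_0+\tau_1u_1$. Suppose that
\[
V\coloneqq1+\Big(\int_0^1\frac{(1+v^p)u^N}{(t(1-t))^{\beta}}\d t\Big)^{\frac1p}<\infty,
\quad\text{and set}\quad
R_s\coloneqq\begin{cases}v_s-K+\eta(v_s+|K|)&\text{if }\theta^2V\le c_\eta,\\ C_\eta V&\text{otherwise.}\end{cases}
\]
Then $u\ge1-\eta$ in the first case. In both cases $\int_0^1|R_s|\d s\le C_\eta V$ and
\begin{equation}\label{eq:short}
u(t)\ge(1-t)u_0+tu_1-\frac{\theta^2}N\int_0^1\mathcal G(t,s)R_s\d s\qquad\text{for all }t\in(0,1).
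\end{equation}
\end{lemma}

\begin{proof}
We take $c_\eta\le1/2$. For $\sigma=\sigma_1$ we have $A=\tau_1^N\le2^Nu^N$, so $G(s)\le Cs^\beta(\theta^2V)^p$. Put $Z=(\theta^2V)^{p/(2p-1)}$. Since $N-\beta<2p-1$, estimate \eqref{eq:F} gives $F(t)\ge1-C(1-t)Z$. As $\tau_1=tF^{(2p-1)/N}$, and by symmetry,
\begin{equation}\label{eq:crude}
\tau_1(t)\ge t-Ct(1-t)Z,\qquad\tau_0(t)\ge1-t-Ct(1-t)Z .
\end{equation}
If $\theta^2V>c_\eta$, then $Z\le C(c_\eta)\theta^2V$ because $p\le2p-1$. So \eqref{eq:short} holds for $C_\eta$ large.

Let $\theta^2V\le c_\eta$ with $c_\eta$ small. By \eqref{eq:crude}, both $\sigma_i$ are positive on $(0,1)$ and $u\ge1-\eta$. In particular $\|v\|_{L^p(0,1)}\le CV$. Direct differentiation gives $N\tau_i''/\tau_i\le(N-1)\sigma_i''/\sigma_i$, so that $Nu''\le\theta^2(v-K)u$. Let $b$ be the right-hand side of \eqref{eq:short}. Then $b\le1+c_\eta+c_\eta|K|\le1+\eta$. On $\{u<b\}$ we therefore have $|u-1|\le\eta$, and hence $Nu''\le\theta^2R=Nb''$. Thus $u-b$ is concave on each component of $\{u<b\}$, with nonnegative lower limits at both ends. It follows that this set is empty.
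\end{proof}

\section{Stability}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:stability} {\rm ii)}]
We realize the convergence in a proper space ${\rm Z}$, with measures converging against $C_c({\rm Z})$. Let $\mu_i=\rho_i\mm$ be as in Definition \ref{def:ICD}.

\step{Step 1: Approximation of the marginals}
There are probability measures $\mu_i^j=\rho_i^j\mm_j$, supported in a fixed bounded set, such that the law of $(x,\rho_i^j(x))$ under $\mu^j_i$ converges to the law of $(x,\rho_i(x))$ under $\mu_i$, as probability measures on ${\rm Z}\times(0,\infty)$. Indeed, if $\rho_i\in C_c({\rm Z})$ it suffices to normalize $\rho_i\mm_j$. The general case follows by approximation in $L^1(\mm)$ and a diagonal argument. Let $(\gamma^j,v^j,\sigma_0^j,\sigma_1^j)$ be an interpolation from $\mu_0^j$ to $\mu_1^j$.

\step{Step 2: Convergence of the interpolations}
If $(\sigma_0,\sigma_1)$ is a distortion pair for some $(\theta,v)$, there is an a.e.\ least $v$ with this property, namely
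\begin{equation}\label{eq:minimal}
v_t=\max_{i\,:\,\sigma_i(t)>0}\Big(K+\frac{(N-1)D^2\sigma_i(t)}{\theta^2\sigma_i(t)}\Big)^+ .
\end{equation}
Here $D^2$ is the upper limit of second difference quotients, and $v_t=0$ if $\theta=0$ or if both $\sigma_i(t)$ vanish. This is a Borel function of $(t,\theta,\sigma_0,\sigma_1)$. We may assume that $v^j$ is the least one. Set
\[
r_i^j=\rho_i^j(\gamma_i^j),\qquad M^j=\int_0^1\big(1+(v^j_t)^p\big)J_t^j\d t .
\]
The geodesics stay in a bounded set, so $\sup_j\E[M^j]<\infty$ by \eqref{eq:J} and \eqref{eq:vJ}. Also $(\tau_i^j)^{N_j}\le r_i^jJ^j$. By Markov's inequality, Step 1 and Lemma \ref{lem:compact}, the laws of $(\gamma^j,\sigma_0^j,\sigma_1^j,r_0^j,r_1^j,M^j)$ are tight in
\[
C([0,1],{\rm Z})\times C(0,1)^2\times(0,\infty)^2\times[0,\infty),
\]
where $C(0,1)$ has the topology of locally uniform convergence. All the relations among these variables are Borel. By Skorokhod's theorem we may therefore assume that, along a subsequence, they converge almost surely.

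The limit $\gamma$ is a geodesic of $\X$, and its law is optimal by the continuity of $W_2$. By Step 1, $r_i=\rho_i(\gamma_i)$. Almost surely $\sup_jM^j<\infty$, so Lemma \ref{lem:compact} shows that $(\sigma_0,\sigma_1)$ is a distortion pair. We define $v$ by \eqref{eq:minimal}. Since $J^j\to J$ locally uniformly, Fatou's lemma gives \eqref{eq:J}.

\step{Step 3: The curvature bound}
Let $q\in\{1,p\}$, $\zeta\in C({\rm Z})$ and $0\le\chi\in C_c((0,1)\times{\rm Z})$. Fix a sample point at which the convergence holds. The functions $v^j$ are bounded in $L^p_{loc}(\{J>0\})$. By Lemma \ref{lem:compact} and minimality, each of their weak limits is at least $v$. The function $a\mapsto(a^+)^q$ is convex and nondecreasing. Weak lower semicontinuity on compact subsets of $\{J>0\}$, followed by Fatou's lemma, gives
\begin{equation}\label{eq:lsc}
\E\int_0^1\chi(t,\gamma_t)\big((v_t-\zeta(\gamma_t))^+\big)^qJ_t\d t\le\liminf_j\E\int_0^1\chi(t,\gamma^j_t)\big((v^j_t-\zeta(\gamma^j_t))^+\big)^qJ^j_t\d t .
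\end{equation}
For $q=p$ and $\zeta=0$, the right-hand side is at most $\iint\chi\d\omega\d t$. Hence $\E[v_t^pJ_t\delta_{\gamma_t}]\le\omega$ for a.e.\ $t$. By \eqref{eq:J} the measure on the left is absolutely continuous, so it is at most $w^p\mm$.
\end{proof}

\begin{remark}\label{rem:refine}
We record two further consequences of \eqref{eq:lsc}.

a) If $w_j\mm_j\rightharpoonup\bar w\mm$, the choice $q=1$, $\zeta=0$ shows that the limit interpolations satisfy \eqref{eq:first} with this $\bar w$.

b) Let $\X_j=(\X,\sfd_j,\mm_j)$ be as in Theorem \ref{thm:equivalence} iv). By Theorem \ref{thm:stability} i) we can take $v^j\le w_j\circ\gamma^j$. For $\zeta\in C(\X)$, extended continuously to ${\rm Z}$, we get from \eqref{eq:lsc} and \eqref{eq:J} that both
\[
\E\int_0^1\big((v_t-\zeta(\gamma_t))^+\big)^pJ_t\d t\qquad\text{and}\qquad\E\int_0^1|\zeta-w|^p(\gamma_t)J_t\d t
\]
are at most $\|w-\zeta\|_{L^p}^p$. Letting $\zeta\to w$, we find that almost surely $v\le w\circ\gamma$ a.e.\ on $\{J>0\}$. By \eqref{eq:J}, $w\circ\gamma$ is locally integrable on this set. Thus the limit satisfies $\ICD_p(K,N,w)$ pointwise.
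\end{remark}

\section{Bishop--Gromov comparison and its consequences}

\subsection{Volume comparison}
The scale invariant deficit of a ball is
\[
\delta(x,R)\coloneqq R^{2p}\fint_{B_R(x)}\big(w^p+(K^-)^p\big)\d\mm .
\]
The next estimate has the form of \cite[Thm.\ 1.1]{CNR25} for the Euclidean model. It needs neither non-branching nor a condition at the center.

\begin{proposition}\label{prop:BG}
Let $\X$ be an $\ICD_p(K,N,w)$ space. For all $x\in\X$ and $0<r\le R$,
\[
\Big(\frac{R^N\,\mm(B_r(x))}{r^N\,\mm(B_R(x))}\Big)^{\frac1{2p-1}}\ge1-C(N,p)\,\delta(x,R)^{\frac1{2p-1}} .
\]
\end{proposition}

\begin{proof}
Interpolate from the normalized restriction of $\mm$ to $B_\eps(x)$ to its normalized restriction to $B_R(x)$. Then $\theta\le R+\eps$ and $\gamma_t\in B_{tR+2\eps}(x)$. For $\sigma=\sigma_1$ we have $A(t)\le J_t/\mm(B_R(x))$. Hence
\[
\E[A(t)]\le\frac{\mm(B_{tR+2\eps}(x))}{\mm(B_R(x))},\qquad\E[G(s)]\le Cs\,\frac{(R+\eps)^{2p}}{\mm(B_R(x))}\int_{B_{sR+2\eps}(x)}\big(w^p+(K^-)^p\big)\d\mm .
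\]
Take expectations in \eqref{eq:F} with $t<r/R$ and use Jensen's inequality. The function $s^{(1-N)/(2p-1)}$ is integrable on $(0,1)$. We conclude by letting $\eps\downarrow0$ and then $t\uparrow r/R$.
\end{proof}

Thus there is $\eps_0=\eps_0(N,p)>0$ such that
\begin{equation}\label{eq:doubling}
\delta(x,R)\le\eps_0\quad\Longrightarrow\quad\mm(B_r(x))\ge\tfrac12(r/R)^N\mm(B_R(x))\quad\text{for all }r\le R .
\end{equation}
For a compact space of unit mass, \eqref{eq:mass} therefore holds as soon as $\sup_x\delta(x,R)\le\eps_0$ for one radius $R$. Conversely, \eqref{eq:mass} implies
\begin{equation}\label{eq:decay}
\delta(x,r)\le Cr^{2p-N}\qquad\text{for all }x\in\X,\ r\le1 .
\end{equation}

\subsection{Functional inequalities}

\begin{proposition}\label{prop:PI}
A compact $\ICD_p(K,N,w)$ space satisfying \eqref{eq:mass} is doubling, supports a weak $(1,2)$-Poincar\'e inequality, and has the Sobolev-to-Lipschitz property. The constants depend only on $K,N,p,c$ and on a bound for $\|w\|_{L^p}$.
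\end{proposition}

\begin{proof}
The diameter is bounded by \eqref{eq:mass}, because $\X$ is geodesic. Doubling follows from \eqref{eq:doubling} and \eqref{eq:decay} for small radii, and from \eqref{eq:mass} for the others.

\step{Step 1: Connecting two large sets}
Let $\eta>0$, and let $E_0,E_1\subset B_r(x)$ satisfy $\mm(E_i)\ge\eta\,\mm(B_{2r}(x))$. We claim that, if $r$ is small in terms of $\eta$, there is a random geodesic from $E_0$ to $E_1$, contained in $B_{2r}(x)$, such that
\begin{equation}\label{eq:connect}
{\rm law}(\gamma_t)\le\frac{C}{\eta\,\mm(B_{2r}(x))}\,\mm\qquad\text{for all }t\in[0,1].
\end{equation}
Interpolate between the normalized restrictions of $\mm$ to $E_0$ and $E_1$. Since $\tau_i^N\le J/\mm(E_i)$, the variable $Y=\int_0^1\kappa^p(\tau_0^N+\tau_1^N)\d t$ has mean at most $C\delta(x,2r)/\eta$. By \eqref{eq:F} there are $c_1,c_2>0$ such that $Y\le c_1$ implies $\tau_1^N\ge c_2$ on $[\frac12,1)$ and $\tau_0^N\ge c_2$ on $(0,\frac12]$. On this event $J_t\ge c_2\eta\,\mm(B_{2r}(x))$. For small $r$ the event has probability at least $1/2$, by \eqref{eq:decay}. Conditioning on it and using \eqref{eq:J}, we obtain \eqref{eq:connect}.

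\step{Step 2: Poincar\'e inequality}
We combine the idea of \cite{Raj12} with a chain of medians. Let $f$ be continuous with upper gradient $g$. Let $B=B_r(x)$ be a small ball and let $B'\subset B$ be a ball of radius $r/2$. Denote by $m_B,m_{B'}$ medians of $f$ on these balls, say with $m_B\le m_{B'}$. By doubling, Step 1 applies to $E_0=B\cap\{f\le m_B\}$ and $E_1=B'\cap\{f\ge m_{B'}\}$ with a fixed $\eta$. It gives
\[
|m_B-m_{B'}|\le Cr\fint_{B_{2r}(x)}g\d\mm .
\]
Summing over dyadic balls, we find $|f(x)-f(y)|\le C\sfd(x,y)(\mathcal Mg(x)+\mathcal Mg(y))$ for nearby $x,y$. Here $\mathcal M$ is the maximal operator over radii at most $4\sfd(x,y)$. Its boundedness on $L^2$ gives the Poincar\'e inequality on small balls. The remaining balls are covered by a bounded number of small ones and are handled by chaining.

\step{Step 3: Sobolev-to-Lipschitz property}
If $|\nabla f|\le1$, the Poincar\'e inequality provides a $C$-Lipschitz representative. Fix $\eta'\in(0,1)$ and let $r=\sfd(x,y)$ be small. By \eqref{eq:connect} there is a test plan made of geodesics from $B_{\eta'r}(x)$ to $B_{\eta'r}(y)$. Almost all of them satisfy $|f(\gamma_1)-f(\gamma_0)|\le\theta$. Hence $|f(x)-f(y)|\le(1+C\eta')\sfd(x,y)$. As $\X$ is geodesic and $\eta'$ is arbitrary, $f$ is $1$-Lipschitz.
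\end{proof}

We also need the following form of Stampacchia's maximum principle.

\begin{lemma}\label{lem:sup}
Let $\X$ be compact and infinitesimally Hilbertian, with $\mm(\X)=1$, and assume \eqref{eq:sobolev}. Let $q>N/2$, $F\in L^q$, $Y\in L^{2q}$, and let $0\le\zeta\in W^{1,2}$ satisfy
\[
\int\nabla\zeta\cdot\nabla\varphi\d\mm\le\int(F\varphi+Y|\nabla\varphi|)\d\mm\qquad\text{for all Lipschitz }\varphi\ge0 .
\]
Then $\|\zeta\|_{L^\infty}\le\delta\,(\|F\|_{L^q}+\|Y\|_{L^{2q}})+C_\delta\|\zeta\|_{L^1}$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $\nu\in(N,2q)$, and set $\alpha=\frac1\nu-\frac1{2q}>0$ and $M=\|F\|_{L^q}+\|Y\|_{L^{2q}}$. By \eqref{eq:sobolev} and density we may test with $\varphi=(\zeta-l)^+$. Let $l\ge2\|\zeta\|_{L^1}$, so that $a=\mm(\{\zeta>l\})\le1/2$. H\"older's inequality and \eqref{eq:sobolev} give $\|\nabla\varphi\|_{L^2}\le CMa^{\frac12-\frac1{2q}}$, and then $\|\varphi\|_{L^1}\le CMa^{1+\alpha}$. Thus $y(l)=\int(\zeta-l)^+\d\mm$ satisfies $y\le CM(-y')^{1+\alpha}$. Integrating, we find
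\[
\|\zeta\|_{L^\infty}\le2\|\zeta\|_{L^1}+CM^{\frac1{1+\alpha}}\|\zeta\|_{L^1}^{\frac\alpha{1+\alpha}},
\]
and we conclude by Young's inequality.
\end{proof}

\section{The Bochner inequality}

\begin{proposition}\label{prop:bochner}
Let $\X$ be a compact, infinitesimally Hilbertian $\ICD_p(K,N,w)$ space satisfying \eqref{eq:mass}. Suppose that the interpolations can be chosen so that \eqref{eq:first} holds for some $\bar w\in L^p(\mm)$, for instance $\bar w=w$. Then $\X$ satisfies $\BE(K-\bar w,N)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:PI}, we may use \eqref{eq:cheeger}, \eqref{eq:sobolev} and Lemma \ref{lem:sup}. In Steps 1--5, $f\in D(\Delta)$ has zero mean and $g=\Delta f$ is Lipschitz. We do not yet know that $f$ is Lipschitz. We fix $\eta\in(0,\frac12)$. Constants may depend on $g$ and $\eta$, but not on the small parameter $\eps>0$.

\step{Step 1: Kantorovich potentials}
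Set $\rho=1-\eps g$ and $U=\rho^{-1/N}$, so that $U=1+\eps g/N+O(\eps^2)$ in the Lipschitz norm. Take an interpolation from $\mm$ to $\rho\mm$. Let $a,b$ be conjugate Kantorovich potentials with $\int a\d\mm=0$:
\[
b(y)=\min_x\big\{a(x)+\tfrac12\sfd^2(x,y)\big\},\qquad a(x)=\max_y\big\{b(y)-\tfrac12\sfd^2(x,y)\big\}.
\]
They are Lipschitz, $a\ge b$, and $b(\gamma_1)-a(\gamma_0)=\theta^2/2$ almost surely. We claim that, for every Lipschitz $\varphi$, almost surely
\begin{equation}\label{eq:brenier}
|\nabla a|(\gamma_0)=|\nabla b|(\gamma_1)=\theta,\qquad(\varphi\circ\gamma)'(0)=\nabla a\cdot\nabla\varphi(\gamma_0),\qquad(\varphi\circ\gamma)'(1)=\nabla b\cdot\nabla\varphi(\gamma_1).
\end{equation}
Indeed, $a\ge b(\gamma_1)-\frac12\sfd^2(\cdot,\gamma_1)$, with equality at $\gamma_0$. So the descending slope of $a$ at $\gamma_0$ is at most $\theta$, and $a(\gamma_t)-a(\gamma_0)\ge t\theta^2-o(t)$. The descending slope is an upper gradient, so \eqref{eq:cheeger} gives $|\nabla a|(\gamma_0)=\theta$. Now apply \eqref{eq:cheeger} to $a+\lambda\varphi$ for $\lambda\in\mathbb Q$. At $\gamma_0$ we get
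\[
\limsup_{t\downarrow0}\lambda\frac{\varphi(\gamma_t)-\varphi(\gamma_0)}t\le\theta\,|\nabla(a+\lambda\varphi)|-\theta^2\le\lambda\nabla a\cdot\nabla\varphi+\frac{\lambda^2}2|\nabla\varphi|^2 .
\]
Letting $\lambda\to0$ from both sides proves the claim at $t=0$. At $t=1$, reverse time and use $-b$.

Put $\xi=\theta/\eps$, $x_\eps^2=\E[\xi^2]$ and $y_\eps^2=\int|\nabla f|^2\rho^{-1}\d\mm$. We have $\int(b\rho-a)\d\mm=\frac12\E[\theta^2]$. By \eqref{eq:brenier} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:duality}
\frac1{\eps^2}\int(a-b)\d\mm=\frac1\eps\int\nabla b\cdot\nabla f\d\mm-\frac{x_\eps^2}2\le\frac{y_\eps^2}2-\frac{(x_\eps-y_\eps)^2}2 .
\end{equation}

\step{Step 2: First variation}
Apply Lemma \ref{lem:short} with $u_0=1$ and $u_1=U(\gamma_1)$, so that $J=u^N$. By \eqref{eq:J} and \eqref{eq:vJ}, $\E[V^p]\le C$. Hence
\[
R^0=\int_0^1(1-s)R_s\d s\qquad\text{and}\qquad R^1=\int_0^1sR_s\d s
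\]
are bounded in $L^p(\PP)$, uniformly in $\eps$. Let $\varphi\ge0$ be Lipschitz. By \eqref{eq:J} and convexity,
\[
\E[\varphi(\gamma_0)]=\int\varphi\d\mm\ge\E[\varphi(\gamma_t)J_t]\ge\E\big[\varphi(\gamma_t)\big(1+N(u(t)-1)\big)\big].
\]
We insert \eqref{eq:short}, divide by $t$ and let $t\downarrow0$. Since $\mathcal G(t,s)/t\le1$, dominated convergence and \eqref{eq:brenier} give
\begin{equation}\label{eq:var0}
-\int\nabla a\cdot\nabla\varphi\d\mm\ge\E\big[\varphi(\gamma_0)\big(N(U(\gamma_1)-1)-\theta^2R^0\big)\big].
\end{equation}
At the other end we use $\E[u_1^N\delta_{\gamma_1}]=\mm$ and $J_t\ge u_1^N+Nu_1^{N-1}(u(t)-u_1)$. The same argument gives
\[
\int\nabla b\cdot\nabla\varphi\d\mm\ge N\int\varphi\,(U^{-1}-1)\d\mm-\E\big[\varphi(\gamma_1)u_1^{N-1}\theta^2R^1\big].
\]
Adding the two inequalities, we obtain
\begin{equation}\label{eq:key}
\begin{split}
-\int\nabla(a-b)\cdot\nabla\varphi\d\mm\ge{}&N\,\E\big[\varphi(\gamma_0)(U(\gamma_1)-U(\gamma_0))\big]+N\int\varphi\,\frac{(U-1)^2}U\d\mm\\
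&-\E\big[\theta^2\big(\varphi(\gamma_0)R^0+\varphi(\gamma_1)u_1^{N-1}R^1\big)\big].
\end{split}
\end{equation}

\step{Step 3: Uniform bound on the displacement}
Let $S=\max(a-b)$. Suppose that $b(y)-a(x)=\frac12\sfd^2(x,y)$, and let $z$ be a midpoint of $x$ and $y$. Then
\[
a(z)-b(z)\ge\big(b(y)-\tfrac18\sfd^2(x,y)\big)-\big(a(x)+\tfrac18\sfd^2(x,y)\big)=\tfrac14\sfd^2(x,y).
\]
Hence $\theta\le2\sqrt S$. Every $x$ belongs to such a pair, so the descending slope of $a$ is at most $2\sqrt S$ everywhere, and ${\rm Lip}(a)\le2\sqrt S$.

We condition the last term of \eqref{eq:key} on $\gamma_0$ and on $\gamma_1$ respectively. This shows that $\zeta=a-b$ satisfies the hypothesis of Lemma \ref{lem:sup} with $q=p$, $Y=0$ and $\|F\|_{L^p}\le C(\eps\sqrt S+S)$. By \eqref{eq:duality}, $\|\zeta\|_{L^1}\le C\eps^2$. Thus $S\le C\delta(\eps\sqrt S+S)+C_\delta\eps^2$. Choosing $\delta$ small, and then testing with $\varphi=a-b$, we get
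\begin{equation}\label{eq:bounds}
\theta\le C\eps,\qquad{\rm Lip}(a)\le C\eps,\qquad\|a-b\|_{L^\infty}+\|\nabla(a-b)\|_{L^2}\le C\eps^2 .
\end{equation}

\step{Step 4: Identification of the limits}
The functions $a/\eps$ are equi-Lipschitz. By \eqref{eq:var0} and \eqref{eq:bounds}, any uniform limit $\tilde f$ satisfies $-\int\nabla\tilde f\cdot\nabla\varphi\d\mm\ge\int g\varphi\d\mm$ for Lipschitz $\varphi\ge0$. Both sides vanish on constants, so equality holds for all $\varphi$ and $\tilde f=f$. Thus $f$ is Lipschitz and $a/\eps\to f$ uniformly as $\eps\downarrow0$.

Let $Q_s$ be the Hopf--Lax semigroup, so that $b=Q_1a\le Q_sa\le a$ for $s\in(0,1)$. Then $Q_sa/\eps\to f$ uniformly, with bounded Lipschitz constants. By \cite[Sec.\ 3]{AGS14}, $a-b\ge\frac12\int_0^1|\nabla Q_sa|^2\d s$. Weak lower semicontinuity and Fatou's lemma give
\[
\liminf_{\eps\downarrow0}\int\varphi\,\frac{a-b}{\eps^2}\d\mm\ge\frac12\int\varphi|\nabla f|^2\d\mm\qquad\text{for all }0\le\varphi\in C(\X).
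\]
On the other hand, \eqref{eq:duality} gives the opposite bound for $\varphi=1$. Together with \eqref{eq:bounds}, this shows that
\begin{equation}\label{eq:weak}
x_\eps\to\|\nabla f\|_{L^2}\qquad\text{and}\qquad\frac{a-b}{\eps^2}\rightharpoonup\frac{|\nabla f|^2}2\quad\text{in }W^{1,2}.
\end{equation}

For Lipschitz $\phi$ put $D\phi=(\phi(\gamma_1)-\phi(\gamma_0))/\eps$. Since $\gamma_0$ has law $\mm$ and $\xi\le C$, \eqref{eq:cheeger} gives
\begin{equation}\label{eq:D}
D\phi\le\xi\,|\nabla\phi|(\gamma_0)+o(1),
\end{equation}
where $o(1)$ tends to zero in $L^1(\PP)$. Now $\E[Df]=-\int fg\d\mm=\|\nabla f\|_{L^2}^2$. So \eqref{eq:D} and \eqref{eq:weak} imply that $\xi-|\nabla f|(\gamma_0)\to0$ in $L^2(\PP)$. The variable $Df-|\nabla f|^2(\gamma_0)$ has mean zero and its positive part tends to zero, so it is $o(1)$. Applying \eqref{eq:D} to $f+\lambda g$, we find
\[
\lambda Dg\le\Big(\lambda\nabla f\cdot\nabla g+\frac{\lambda^2}2|\nabla g|^2\Big)(\gamma_0)+o(1)\qquad\text{for every }\lambda\in\R .
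\]
Letting $\lambda\to0$ from both sides, we conclude that
\begin{equation}\label{eq:Dg}
Dg=\nabla f\cdot\nabla g(\gamma_0)+o(1).
\end{equation}

\step{Step 5: Limit as $\eps\downarrow0$}
Divide \eqref{eq:key} by $\eps^2$. By \eqref{eq:weak}, the left-hand side converges to the left-hand side of \eqref{eq:BE}. By \eqref{eq:Dg}, the first two terms on the right converge to $\int\varphi(\nabla f\cdot\nabla g+g^2/N)\d\mm$. Since $R^0,R^1$ are bounded in $L^p(\PP)$ and $p>1$, the last expectation, divided by $\eps^2$, equals
\[
\E\Big[\chi(\gamma_0)\int_0^1R_s\d s\Big]+o(1),\qquad\text{where }\chi=\varphi|\nabla f|^2 .
\]
We claim that its upper limit is at most
\[
\int\chi\Big(\frac{1+\eta}{(1-\eta)^N}\,\bar w-K+\eta|K|\Big)\d\mm .
\]
By H\"older's inequality it suffices to prove this for continuous $\chi\ge0$. We may then replace $\chi(\gamma_0)$ with $\chi(\gamma_s)$. The event $\{\theta^2V>c_\eta\}$ has probability $O(\eps^2)$, so it contributes $o(1)$. On its complement $R_s=(1+\eta)v_s-K+\eta|K|$ and $v_s\le(1-\eta)^{-N}v_sJ_s$. The claim now follows from \eqref{eq:first}. Letting $\eta\downarrow0$, we obtain \eqref{eq:BE} with $k=K-\bar w$.

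\step{Step 6: General test functions}
For $f$ as above, set $\zeta=|\nabla f|^2\in W^{1,2}\cap L^\infty$. Integrating by parts in \eqref{eq:BE}, we get
\[
\frac12\int\nabla\zeta\cdot\nabla\varphi\d\mm\le\int\Big(\big(g^2+(|K|+\bar w)\zeta\big)\varphi+|g|\sqrt\zeta\,|\nabla\varphi|\Big)\d\mm .
\]
Also $\|\zeta\|_{L^1}\le C\|g\|_{L^\infty}^2$ by \eqref{eq:sobolev}. We apply Lemma \ref{lem:sup} with $\delta$ small, and then test with $\varphi=\zeta$. This gives $\|\zeta\|_{L^\infty}+\|\nabla\zeta\|_{L^2}\le C\|g\|_{L^\infty}^2$, now with $C$ independent of $g$.

Finally, let $f\in\Test$. Approximate $\Delta f$ in $W^{1,2}$ by uniformly bounded Lipschitz functions $g_n$ of zero mean, and solve $\Delta f_n=g_n$. Up to constants $f_n\to f$ in $W^{1,2}$, and $|\nabla f_n|^2$ is bounded in $W^{1,2}\cap L^\infty$. Hence $|\nabla f|^2\in W^{1,2}\cap L^\infty$ and \eqref{eq:BE} passes to the limit.
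\end{proof}

\section{Approximation, compactness and localization}

\subsection{Regularization of the lower bound}
The time change below is the one used in \cite{CMTa,BRRT26}, after \cite{HS22}. We apply it only to the part of $w$ exceeding a continuous function, so that the metric and the curvature bound both change arbitrarily little.

\begin{proposition}\label{prop:time}
Let $\X$ be as in Theorem \ref{thm:equivalence} and assume {\rm iii)}. For $q\in(N/2,p]$ there is $c_q>0$, depending only on $N$, $q$ and the constants in \eqref{eq:sobolev}, such that the following holds. Let $\lambda>N+2$, and let $\tilde w\ge0$ be continuous with $\lambda\|(w-\tilde w)^+\|_{L^q}\le c_q$. Set
\[
k'=K-\tilde w-\frac{1+2|K|}\lambda,\qquad\frac1{N'}=\frac1N-\frac1{\lambda-2}.
\]
Then there are $\sfd\le\sfd'\le e^{1/\lambda}\sfd$ and $\mm\le\mm'\le e^{2/\lambda}\mm$ such that $(\X,\sfd',\mm')$ is an infinitesimally Hilbertian, essentially non-branching $\CD(k',N')$ space.
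\end{proposition}

\begin{proof}
\step{Step 1: The conformal factor}
Set $W=(w-\tilde w)^+$. By \eqref{eq:sobolev} and Lemma \ref{lem:sup}, the positive operator $(1-\Delta)^{-1}$ is bounded from $L^q$ to $W^{1,2}\cap L^\infty$. For $c_q$ small, a Neumann series therefore gives a solution $\Phi\in W^{1,2}$ of $\Phi=1+(1-\Delta)^{-1}(\lambda W\Phi)$ with $1\le\Phi\le2$. The function $u=\lambda^{-1}\log\Phi$ satisfies $0\le u\le1/\lambda$ and
\begin{equation}\label{eq:gauge}
\int\nabla u\cdot\nabla\chi\d\mm\ge\int\chi\Big(W-\frac1\lambda+\lambda|\nabla u|^2\Big)\d\mm\qquad\text{for }0\le\chi\in W^{1,2}\cap L^\infty .
\end{equation}

\step{Step 2: Self-improvement}
We follow \cite{Sav14}. By iii), $\Test$ is an algebra of Lipschitz functions, and it is dense in $W^{1,2}$. For $f\in\Test$ set $\zeta=|\nabla f|^2$ and
\[
\Gamma_2(f;\psi)=-\frac12\int\nabla\zeta\cdot\nabla\psi\d\mm-\int\psi\,\nabla f\cdot\nabla\Delta f\d\mm .
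\]
By \eqref{eq:BE}, on Lipschitz functions $\psi$ this is a measure with nonnegative singular part, whose density satisfies $\gamma_2(f)\ge(K-w)\zeta+(\Delta f)^2/N$. By approximation, $\Gamma_2(f;\psi)\ge\int\psi\gamma_2(f)\d\mm$ for $0\le\psi\in W^{1,2}\cap L^\infty$.

Apply the pointwise inequality to $f-(f-\alpha)(\phi-\alpha')$, with $\phi\in\Test$ and $\alpha,\alpha'\in\mathbb Q$, and expand by the Leibniz rule. The result is polynomial in $\alpha,\alpha'$, so at a.e.\ $x$ we may take $\alpha=f(x)$ and $\alpha'=\phi(x)$. With $s=\nabla f\cdot\nabla\phi$, this gives
\begin{equation}\label{eq:self}
\gamma_2(f)-2\nabla\zeta\cdot\nabla\phi+2\zeta|\nabla\phi|^2+2s^2\ge(K-w)\zeta+\frac{(\Delta f-2s)^2}N\qquad\mm\text{-a.e.}
\end{equation}
By density, \eqref{eq:self} holds for $\phi=u$, which we assume from now on.

\step{Step 3: Time change}
Consider the form $\int|\nabla f|^2\d\mm$ on $L^2(\mm')$, where $\mm'=e^{2u}\mm$. Its carr\'e du champ is $e^{-2u}|\nabla f|^2$ and its generator is $\Delta'=e^{-2u}\Delta$. The class $\Test$ is unchanged, since $u\in W^{1,2}\cap L^\infty$. Let $0\le\varphi\in W^{1,2}\cap L^\infty$ and $\psi=e^{-2u}\varphi$. By the Leibniz rule, \eqref{eq:self} and \eqref{eq:gauge},
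\begin{align*}
&-\frac12\int\nabla(e^{-2u}\zeta)\cdot\nabla\varphi\d\mm-\int\varphi\,\nabla f\cdot\nabla\Delta'f\d\mm\\
&\qquad=\Gamma_2(f;\psi)+\int\psi\big(-2\nabla\zeta\cdot\nabla u+2\zeta|\nabla u|^2+2s\Delta f\big)\d\mm+\int\nabla u\cdot\nabla(\zeta\psi)\d\mm\\
&\qquad\ge\int\psi\Big(\big(K-\tilde w-\tfrac1\lambda\big)\zeta+\frac{(\Delta f-2s)^2}N+2s\Delta f+(\lambda-2)s^2\Big)\d\mm\\
&\qquad\ge\int\psi\Big(\big(K-\tilde w-\tfrac1\lambda\big)\zeta+\frac{(\Delta f)^2}{N'}\Big)\d\mm\ \ge\ \int\varphi\Big(k'e^{-2u}\zeta+\frac{(\Delta'f)^2}{N'}\Big)\d\mm' .
\end{align*}
We used $s^2\le\zeta|\nabla u|^2$ in the first inequality and Young's inequality in the second. Thus the new form satisfies $\BE(k',N')$. Since $k'$ is bounded, truncating $\Delta'f$ extends this to the usual weak formulation, in which $\Delta'f\in W^{1,2}$ and $\varphi,\Delta'\varphi\in L^\infty$.

Let $\sfd'$ be the intrinsic distance of the new form. By the Sobolev-to-Lipschitz property, $\sfd\le\sfd'\le e^{1/\lambda}\sfd$, and functions with bounded carr\'e du champ have continuous representatives. Under these conditions the Bakry--\'Emery inequality implies that the form is the Cheeger energy of $(\X,\sfd',\mm')$ and that this is an $\RCD(\min k',N')$ space \cite{AGS15,EKS15,CM21}. Proposition \ref{prop:global} concludes the proof.
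\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Clearly ii) implies i). Propositions \ref{prop:PI} and \ref{prop:bochner} show that i) implies iii). Assume iii), let $\lambda_j\uparrow\infty$, and choose continuous $\tilde w_j\ge0$ with $\lambda_j\|w-\tilde w_j\|_{L^p}\le c_p$. Proposition \ref{prop:time} gives iv) with $w_j=\tilde w_j+(1+2|K|)/\lambda_j$. Finally, iv) implies ii) by Remark \ref{rem:refine} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
The spaces are geodesic and satisfy \eqref{eq:mass}, so they are uniformly totally bounded. Hence any sequence has a subsequence $\X_j$ converging to a space $\X$ that satisfies \eqref{eq:mass}. By Theorem \ref{thm:stability}, $\X$ is $\ICD_p(K,N,w)$ with $\|w\|_{L^p}\le\Lambda$.

We show that $\X$ is infinitesimally Hilbertian. By Proposition \ref{prop:PI}, \eqref{eq:sobolev} holds uniformly on $\X_j$. Fix $q\in(N/2,p)$ and $\lambda>N+2$. Since $\|(w_j-L)^+\|_{L^q}\le L^{1-p/q}\Lambda^{p/q}$, Proposition \ref{prop:time} applies to every $\X_j$ with the same constant $\tilde w=L$. It yields $\RCD(K',N')$ structures with $K',N'$ independent of $j$. The $\RCD$ condition is stable \cite{EKS15}. Using the Arzel\`a--Ascoli theorem, we thus obtain an $\RCD$ structure $(\sfd',\mm')$ on $\X$ with $\sfd\le\sfd'\le e^{1/\lambda}\sfd$ and $\mm\le\mm'\le e^{2/\lambda}\mm$. So the Cheeger energy of $\X$ is within a factor $e^{2/\lambda}$ of a quadratic form. Letting $\lambda\to\infty$ gives the parallelogram identity.

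The last assertion follows from Remark \ref{rem:refine} a), Propositions \ref{prop:PI} and \ref{prop:bochner}, and Theorem \ref{thm:equivalence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
We normalize the measures. We may assume that the lower limit is a finite limit. Each $M_j$ is $\CD(k_{M_j},N)$ by \cite{Ket17}. By Theorem \ref{thm:stability}, $M$ is $\ICD_p(K,N,w)$, with $\int w^p\d\mm$ at most that limit. Being closed and of dimension at most $N$, $M$ satisfies \eqref{eq:mass}. By Proposition \ref{prop:bochner}, each smooth function satisfies the Bochner inequality with lower bound $K-w$ almost everywhere. Using a countable $C^3$-dense family of functions, we get $k_M\ge K-w$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localization}]
Take the spaces of Theorem \ref{thm:equivalence} iv), with $\mm_j$ normalized. Apply the localization theorem of \cite{CM17} to $f_j=f-\int f\d\mm_j$, and parametrize the rays on $[0,1]$. Off the transport set $f_j=0$ a.e., and there we use constant geodesics with density $1$. By \cite[Thm.\ 3.6]{CNR25}, we obtain $(u_j,\gamma^j,h_j)$ as in the statement, for the data $\sfd_j,\mm_j,f_j,N_j,w_j$.

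We now argue as in Section \ref{sec:stability}, with $h_j$ in place of $J^j$. Let $v^j\le w_j\circ\gamma^j$ be minimal and set $M^j=\int_0^1(1+(v^j)^p)h_j\d t$. These variables have bounded means. By Lemma \ref{lem:compact} and Skorokhod's theorem, we may assume that $(\gamma^j,h_j,M^j)$ converges almost surely. We may also assume that $u_j\to u$ uniformly.

Each $h_j$ is at most $4$ at some point of $[\frac14,\frac12]$. The second estimate in \eqref{eq:PW} then bounds $h_j$ on $[\frac12,1)$ in terms of $M^j$. By symmetry the same holds on $(0,\frac12]$. Hence $h_j\to h$ in $L^1(0,1)$ almost surely. The identities in the statement therefore pass to the limit. Finally, Lemma \ref{lem:compact} and the argument of Remark \ref{rem:refine} b) show that $h^{1/(N-1)}$ is a $(\theta,w\circ\gamma)$-supersolution.
\end{proof}

\appendix

\section{Globalization for continuous lower bounds}

The results of \cite{Stu20} concern an entropic condition. We show here how to obtain from them the condition of \cite{Ket17}, which has the sharp distortion coefficients.

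\begin{proposition}\label{prop:global}
Let $\X$ be a compact $\RCD(K_0,N)$ space satisfying $\BE(k,N)$ with $k$ continuous. Then $\X$ is an essentially non-branching $\CD(k,N)$ space.
\end{proposition}

\begin{proof}
The space is essentially non-branching, and Wasserstein geodesics between absolutely continuous measures are unique \cite{RS14}. Hence, by \cite[Sec.\ 3]{Stu20}, along any Wasserstein geodesic of finite entropy the Boltzmann entropy $e(t)$ satisfies
\begin{equation}\label{eq:entropy}
e''\ge\E[\theta^2k(\gamma_t)]+(e')^2/N\qquad\text{in the sense of distributions.}
\end{equation}

\step{Step 1: Transport rays}
Consider the disintegration of $\mm$ along the rays of a $1$-Lipschitz function, and parametrize the rays by the values of this function. By \cite{CM17,CM21}, the densities $h_q$ have locally semiconcave logarithm. We claim that on almost every ray
\begin{equation}\label{eq:needle}
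(\log h_q)''+\frac{((\log h_q)')^2}{N-1}\le-k_q,
\end{equation}
where $k_q$ is the restriction of $k$ to the ray.

Let $I$ be a compact interval with rational endpoints. Let $Q'$ be a set of rays, of positive measure, on which $\log h_q$ is defined and uniformly bounded in a fixed neighborhood of $I$. Let $\ell$ be affine and positive on $I$. Average over $Q'$ the uniform probability measures on $[s,s+\delta\ell(s)]$. For small $\delta$ this is a Wasserstein geodesic in $s\in I$, as in \cite[proof of Thm.\ 4.2]{CM17}. Apply \eqref{eq:entropy} and let $\delta\downarrow0$. We find that $e=-\fint_{Q'}\log(\ell h_q)$ satisfies $e''\ge\fint_{Q'}k_q+(e')^2/N$ in the interior of $I$.

This inequality is closed under uniform convergence. For a.e.\ $q$, the pair $(\log h_q,k_q)$ lies in the support of the law of such pairs in the separable space $C(I)^2$. Shrinking $Q'$, we conclude that for a.e.\ $q$, and all $I$ and $\ell$, the function $e=-\log(\ell h_q)$ satisfies $e''\ge k_q+(e')^2/N$. At a point where $\log h_q$ is twice differentiable, choose $\ell$ with $\ell'/\ell=(\log h_q)'/(N-1)$. This gives \eqref{eq:needle} almost everywhere, and hence in distributions by semiconcavity.

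\step{Step 2: Wasserstein geodesics}
Let $\rho_t\mm$ be a Wasserstein geodesic with absolutely continuous endpoints, and set $j(t)=1/\rho_t(\gamma_t)$. We use the following facts from \cite[Thm.\ 11.4 and Sec.\ 12]{CM21}, valid for suitable versions of $\rho_t$ and almost every $\gamma$. If $\theta=0$, then $j$ is constant. If $\theta>0$, then:
\begin{itemize}
\item $j$ is positive and locally Lipschitz on $(0,1)$, and lower semicontinuous at $0$ and $1$;
\item there is a locally Lipschitz function $z$ with $z'\ge z^2$ such that, for a.e.\ $s$,
\begin{equation}\label{eq:cov}
h_s(t)\coloneqq\frac{j(t)}{j(s)}\big(1+(t-s)z(t)\big)
\end{equation}
is the normalized conditional density along $\gamma$ for the signed distance from a level set of the Kantorovich potential at time $s$;
\item $L=\exp(-\int z)$ is concave, and $Y=j/L$ is a $\CD(\theta^2K_0,N)$ density.
\end{itemize}
The conditional measures of $\rho_s\mm$ on these level sets do not charge negligible families of rays \cite[Secs.\ 10--11]{CM21}. So, by Step 1 and Fubini's theorem, for a.e.\ $\gamma$ and a.e.\ $s$ the function $h_s$ satisfies \eqref{eq:needle} with $\theta^2k\circ\gamma$ in place of $k_q$. By continuity of \eqref{eq:cov} in $s$, this holds for every $s$.

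Solving \eqref{eq:cov} for two values of $s$ shows that $j'$ and $z'$ have locally bounded variation. Let $t$ be a point where both are differentiable. Since $k$ is continuous, every $h_s$ satisfies the inequality at $t$. We choose $s=t$ and compute, at this point,
\[
(\log Y)'=(\log j)'+z=(\log h_s)',\qquad(\log Y)''=(\log j)''+z'\le(\log j)''+2z'-z^2=(\log h_s)'' .
\]
As $\log Y$ is locally semiconcave, $y=Y^{1/(N-1)}$ satisfies $(N-1)y''+\theta^2(k\circ\gamma)y\le0$ in distributions.

The functions $L$ and $Y$ extend continuously to $[0,1]$, and $L(i)Y(i)\ge j(i)>0$ for $i=0,1$. By Sturm's comparison, $y\ge\sigma_0y(0)+\sigma_1y(1)$, where $\sigma_0,\sigma_1$ are the distortion coefficients of $k$ along $\gamma$. The concavity of $L$ and H\"older's inequality give
\[
j(t)^{\frac1N}\ge\tau_0(t)j(0)^{\frac1N}+\tau_1(t)j(1)^{\frac1N}.
\]
The same argument applies with any $N'\ge N$. Integrating over $\gamma$, we obtain $\CD(k,N)$.
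\end{proof}

\section{Examples}

Branching geodesics of $C^{1,\alpha}$ metrics go back to \cite{HW51}. An essentially branching Kato limit, whose curvature is a measure, is constructed in \cite{CMTb}. The next example shows that the same phenomenon occurs under two-sided $L^p$ bounds. Products with flat tori give examples in every dimension.

\begin{proposition}\label{prop:example}
For every $p\in(1,\infty)$ there is a $C^1$ metric on the $2$-torus, which is a uniform limit of smooth metrics with arbitrarily small curvature in $L^p$, with the following property. There are $\mu_0,\mu_1\ll\mm$, with bounded densities, such that every Wasserstein geodesic between them has a singular midpoint. Moreover, the space is not essentially non-branching.
\end{proposition}

\begin{proof}
Fix $\lambda\in(2-\frac1p,2)$ and $\eps\in(0,1)$. On $(\R/2\pi\mathbb Z)^2$ consider the metrics ${\rm d}x^2+f_\delta(x)^2{\rm d}y^2$, where
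\[
f_\delta(x)=1+\eps\big(\sin^2(x/2)+\delta\big)^{\lambda/2},\qquad\delta\in[0,1].
\]
For $\delta>0$ the curvature satisfies $|f_\delta''/f_\delta|\le C\eps|\sin(x/2)|^{\lambda-2}$, so its $L^p$ norm is at most $C\eps$. We study the limit metric, with $f=f_0$. Its minimizing geodesics are $C^2$ and solve the geodesic equation (see \cite{HW51,SS18}):
\[
f^2\dot y=\text{const},\qquad\ddot x=ff'\dot y^2 .
\]
The only minimizer from $P=(0,0)$ to $Q=(0,1)$ is the segment of the axis $\{x=0\}$. A geodesic with endpoints near $P$ and $Q$ therefore stays near the axis and has $\dot y$ close to $1$. So $r=|x|$ satisfies $\ddot r\ge c_0r^{\lambda-1}$ wherever $r>0$, with a fixed $c_0>0$.

For $t_0\in[\frac13,\frac23]$ and a small constant $c_1>0$, the function $B(t)=c_1|t-t_0|^{2/(2-\lambda)}$ satisfies $\ddot B\le c_0B^{\lambda-1}$. If the endpoints are close enough to $P$ and $Q$, then $r\le B$ at $t=0,1$. Since $r-B$ is convex where it is positive, $r\le B$ on $[0,1]$. Hence $x\equiv0$ on $[\frac13,\frac23]$.

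Let $\mu_0,\mu_1$ be the normalized volumes of small balls around $P$ and $Q$. By the above, every midpoint between them is concentrated on the axis. Given an optimal plan, apply the reflection $x\mapsto-x$ to the second half of each geodesic. This preserves the marginals and the lengths. The average of the two plans is optimal and is not concentrated on a non-branching set.
\end{proof}

\begin{remark}\label{rem:sharp}
Corollary \ref{cor:smooth} fails for integer $N\ge3$ and $1\le p<N/2$, by a surgery in the spirit of \cite{Aub07}. Let $g_0$ be a flat metric on the $N$-torus. Let $g\le g_0$ be a non-flat metric whose volume form is a constant multiple of that of $g_0$. By Bochner's theorem, ${\rm Ric}_g$ is somewhere negative. For each pair $x,y$ in a $\delta$-net, attach to the flat torus, near $x$ and $y$, a round cylinder of radius $r$ and length $\sfd_g(x,y)$. Each junction contributes $O(r^{N-2p})$ to the deficit with $K=0$. Letting $r\downarrow0$ and then $\delta\downarrow0$, we obtain manifolds whose deficits tend to zero and which converge, with their normalized volumes, to the torus with metric $g$.
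\end{remark}

\end{document}
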